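\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Db}{\overline{D}}
\DeclareMathOperator{\avg}{avg}

\title{The Optimal Latency of Oblivious Reconfigurable Networks\\
at Every Throughput and Failure Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilson, Amir, Saran, Kleinberg, Shrivastav and Weatherspoon showed that an
oblivious reconfigurable network can outperform Valiant load balancing if it
may fail with small probability. Their latency bounds at throughput $r$ differ
by a logarithmic factor, and by a polynomial factor when $1/r\ge3$ is an
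integer.

We determine the optimal latency, up to a factor depending only on $r$, for
every $r\in(0,\frac12]$, every large network size $N$, and every failure
probability $\delta\le\frac12$. When $\ln(1/\delta)=N^{o(1)}$ and
$r<\frac12$, it is $\Theta((N\ln(N/\delta))^{1/g})$ with
$g=\lceil1/r\rceil-2$, with two exceptions: it is
$\Theta(N^{3/4}\ln^{1/4}(N/\delta))$ at $r=\frac13$ and $\Theta(\sqrt N)$ at
$r=\frac14$. If in addition $\delta=N^{-\omega(1)}$, we find the exact leading
constant for all $r<\frac13$ other than $\frac14$. The lower bounds come from
tilting a random permutation demand separately for each link.
\end{abstract}

\section{Introduction}

In a reconfigurable network, each of $N$ nodes has one outgoing and one
incoming link, and the links are rewired at every timestep. An \emph{oblivious
reconfigurable network} (ORN) fixes both the rewiring schedule and the routing
paths without seeing the traffic. Paths with few hops use little bandwidth, but
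they must wait a long time for suitable links. Throughput therefore trades off
against latency.

If a fixed throughput $r$ must be guaranteed for all demands, the optimal
latency has order $N^{1/h}$, where $h=\lfloor1/(2r)\rfloor$~\cite{optimal}. It
is attained by Valiant load balancing (VLB)~\cite{vlb}. Wilson et
al.~\cite{breaking} showed that a small probability of failure allows much
more. For $\frac1{g+2}<r<\frac1{g+1}$ and infinitely many $N$, their designs
have latency $O(N^{1/g}\log N\log\log N)$ and fail with probability
$N^{-\omega(1)}$. They also proved a lower bound of
$\Omega((\varepsilon N)^{1/g}+N^{1/(g+1)})$, where $\varepsilon=g+2-1/r$. They
asked whether latency $O(N^{1/g})$ is possible, and suggested that their lower
bound should be nearly attainable for small $\varepsilon$. Their theorem
excludes integer values of $1/r$.

We close these gaps. The failure probability turns out to be a third parameter
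of the tradeoff, and as it decreases, the optimal latency rises from the
high-probability regime of~\cite{breaking} to the guaranteed regime
of~\cite{optimal}.

\subsection{Summary of results and techniques}

Throughout, $r\in(0,\frac12]$ is fixed, implied constants may depend on $r$,
and $N$ is sufficiently large. For a failure probability
$\delta\in(0,\frac12]$, put
\[
g=\Big\lceil\frac1r\Big\rceil-2,\qquad s=\frac1r-(g+1)\in(0,1],\qquad
h=\Big\lfloor\frac1{2r}\Big\rfloor,\qquad \Lambda=\ln\frac N\delta .
\]
An \emph{$(r,\delta)$-reliable} distribution over designs
(Definition~\ref{def:reliable}) serves any given stationary demand at
throughput $r$ with probability at least $1-\delta$. It does the same for any
given time-varying demand during any $N^2$ given timesteps.

\begin{theorem}\label{thm:main}
Let
\[
L_0=\begin{cases}
\min\{(N\Lambda)^{1/g},\ N^{1/h},\ (N^3\Lambda)^{1/(4h)}\}
 &\text{if $1/r$ is an odd integer},\\
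\min\{(N\Lambda)^{1/g},\ N^{1/h}\}&\text{otherwise},
\end{cases}
\]
where the first term is omitted if $g=0$. For all $N\ge N_0(r)$ and all
$\delta\in(0,\frac12]$:
\begin{enumerate}
\item there is an $(r,\delta)$-reliable distribution over ORN designs with
maximum latency $O(L_0)$;
\item there is a fixed ORN design with maximum latency $O(L_0)$ that serves at
least a $1-\delta$ fraction of permutation demands at throughput $r$;
\item every ORN design that serves at least a $1-\delta$ fraction of
permutation demands at throughput $r$ has maximum latency $\Omega(L_0)$. So
does every distribution over designs that serves each permutation demand with
probability at least $1-\delta$.
\end{enumerate}
\end{theorem}

In the regime considered in~\cite{breaking} we also obtain the leading
constant. Let $\varphi(x)=(1+x)\ln(1+x)-x$.

\begin{theorem}\label{thm:sharp}
Let $r<\frac13$ and $r\ne\frac14$. Suppose that $\Lambda/\ln N\to\infty$ and
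$\Lambda=N^{o(1)}$. Then Theorem~\ref{thm:main} holds with $O(L_0)$ and
$\Omega(L_0)$ replaced by $(1+o(1))L_1$ and $(1-o(1))L_1$, where
\[
L_1=\left(\frac{g!\,N\Lambda}{(g-1)\,\varphi\big(s/(g-1)\big)}\right)^{1/g}.
\]
\end{theorem}

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Throughput}&\textbf{Prior lower}&\textbf{Prior upper}&
\textbf{Optimal (this work)}\\ \hline
$\frac13<r\le\frac12$&$N$&$N$&$N$\\ \hline
$r=\frac13$&$N^{1/2}$&$N$&$(N^3\Lambda)^{1/4}$\\ \hline
$r=\frac14$&$N^{1/3}$&$N^{1/2}$&$N^{1/2}$\\ \hline
$\frac1{g+2}<r<\frac1{g+1}$, $g\ge2$&$N^{1/g}$&$N^{1/g}\Lambda$&
$(N\Lambda)^{1/g}$\\ \hline
$r=\frac1{g+2}$, $g\ge3$&$N^{1/(g+1)}$&$N^{1/g}\Lambda$&
$(N\Lambda)^{1/g}$\\ \hline
\end{tabular}
\caption{Orders of maximum latency for $\Lambda=\Theta(\log N\log\log N)$. The
prior bounds follow from \cite{optimal,breaking} and monotonicity in $r$.}
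\label{fig:bounds}
\end{figure}

Figure~\ref{fig:bounds} compares these results with earlier ones. For $r$ as in
Theorem~\ref{thm:sharp}, failure probability $N^{-\omega(1)}$ is attainable at
latency $L$ if and only if $L/(N\log N)^{1/g}\to\infty$. Latency $O(N^{1/g})$
is impossible even with failure probability $\frac12$. Moreover, for $g\ge2$,
every $r\ge\frac1{g+2}$ requires latency $\Omega_g(N^{1/g})$. So oblivious
designs cannot gain the factor $\varepsilon^{1/g}$.

\textbf{Our upper bounds.} Suppose that all paths have $g+1$ hops and latency
$L$. First and last hops can be balanced for every demand. A given link is an
\emph{inner} hop for about $L^g$ source-destination pairs, and a random
permutation activates a roughly Poisson number of them, with mean $L^g/N$. The
link is safe when this mean is a large multiple of $\Lambda$, which explains
the first term of $L_0$. The second term is VLB. The third comes from $K$
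random clusters. A $1/K$ fraction of the traffic needs no hop between clusters,
and this saving pays for fluctuations of relative size $K\sqrt{\Lambda/N}$. For
Theorem~\ref{thm:sharp} we spread flow evenly over almost all possible timings
of the hops.

\textbf{Our lower bound.} The bound in~\cite{breaking} controls the load
averaged over all links. We use the fact that each link must also survive
demands that are unlucky for that link in particular. For each link we tilt the
permutation toward the pairs for which the link lies on a path with few hops.
Summing the tilted loads charges extra for such paths, and this cancels the
bandwidth they save.

\subsection{Related work}

\textbf{Tradeoffs for ORNs.} The model, and the method of counting paths by
their hop times, are due to Amir et al.~\cite{optimal}. Their designs were
extended to general $N$ in~\cite{alln}. The closest work is~\cite{breaking},
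whose Theorem~1, parts 1, 2 and 4, we sharpen. We do not study its
semi-oblivious part. From that paper we take the ideas of using one extra hop,
relabeling nodes at random, and randomizing the timing of hops. Baral et
al.~\cite{universal} use random cyclic shifts to build schedules that are nearly
optimal for many guaranteed throughputs at once. We use such shifts in
Section~\ref{sec:sharp}.

\textbf{Network architectures.} Generalized de Bruijn graphs appear
in~\cite{imase}, and Mars~\cite{mars} emulates de Bruijn graphs in an ORN. Saran
et al.~\cite{sorn,occamy} balance load inside clusters and then take one hop
between clusters, adapting the design to the traffic. Our cluster design has
routes of this shape, but its clusters are random.

\textbf{Probabilistic tools.} Exponential tilting, switching, and the martingale
method for permutations~\cite{maurey} are standard. So are Poisson-type tail
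bounds for permuted sums; see~\cite{polaczyk}. We prove the versions we need.

\section{Definitions}

We use the model of~\cite{optimal,breaking}.

\begin{dfn}
A \emph{connection schedule} is a sequence $(\pi_t)_{t\in\Z}$ of permutations of
$[N]$ with some period $T$. At timestep $t$ each node $a$ has a
\emph{(physical) edge} to $\pi_t(a)$. At each timestep a \emph{path} either
waits at its current node or follows that node's edge, which is called a
\emph{hop}. The \emph{latency} of a path is the number of timesteps it lasts.
\end{dfn}

\begin{dfn}
An \emph{ORN design} consists of a connection schedule and, for all $a,b,t$, a
probability distribution $R(a,b,t)$ on paths from $a$ to $b$ that start at time
$t$. The family $R$ is invariant under shifting time by $T$. The \emph{maximum
latency} of a design, or of a distribution over designs, is the largest latency
of a path that it may use.
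\end{dfn}

\begin{dfn}
A \emph{demand} is a sequence $(D_t)_{t\in\Z}$ of doubly substochastic
$N\times N$ matrices. It is \emph{stationary} if $D_t$ is constant, and a
\emph{permutation demand} if that constant is a permutation matrix. At
throughput $r$, the \emph{load} of an edge $e$ is
$r\sum_{a,b,t}D_t(a,b)\Pr_{P\sim R(a,b,t)}[e\in P]$. An edge is
\emph{overloaded} if its load exceeds $1$. The design \emph{serves} the demand
if no edge is overloaded.
\end{dfn}

\begin{dfn}\label{def:reliable}
A distribution over designs with a common period $T\le N^2$ is
\emph{$(r,\delta)$-reliable} if, for every demand and every timestep, the
probability that some edge of that timestep is overloaded is at most
$\delta/N^2$.
\end{dfn}

Stationary demands give periodic loads, so a reliable distribution serves each
of them forever with probability at least $1-\delta$. For time-varying demands a
limit on the horizon is unavoidable. A demand that holds every permutation for
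arbitrarily long stretches eventually overloads any design that fails on even
one permutation.

If a distribution serves each permutation with probability at least $1-\delta$,
then by averaging, some design in its support serves at least a $1-\delta$
fraction of permutations. In both theorems it therefore suffices to prove
part~1, and part~3 for fixed designs.

\section{Upper Bound: Staged Designs}

This section proves Theorem~\ref{thm:main}.1. We give one design for each term
of $L_0$, all in the following framework.

\subsection{Connection Schedule}

A \emph{stage} of degree $\ell$ is a list of $\ell$ permutations of $[N]$. A
\emph{link} of the stage is specified by a tail node and an entry of the list.
Given $k$ stages of degrees $\ell_1,\dots,\ell_k$, timestep $kn+i$, for
$1\le i\le k$, uses entry $n\bmod\ell_i$ of stage $i$. Thus each link of stage
$i$ occurs as an edge once every $k\ell_i$ timesteps. The period is
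$k\operatorname{lcm}(\ell_1,\dots,\ell_k)$.

\subsection{Routing Scheme}

A \emph{route} is a walk that uses at most one link from each stage, in order.
Each design specifies a random route for each pair $(a,b)$. Put
$t_i=k(\ell_1+\dots+\ell_i)$. Flow originating at time $t$ crosses its stage-$i$
link at the unique occurrence of that link in $[t+t_{i-1},t+t_i)$. The latency
is at most $t_k$.

An edge of stage $i$ carries flow from only $k\ell_i$ consecutive origination
times. Let $\Db$ be the average demand matrix over those times. It is doubly
substochastic, and it is the same for all edges of a timestep. An occurrence of
the link $e$ has load
\begin{equation}\label{eq:load}
rk\ell_i\,\Phi(e),\qquad\text{where}\quad
\Phi(e)=\sum_{a,b}\Db(a,b)\Pr[\text{the route from $a$ to $b$ uses }e].
\end{equation}

We will use a mixed-radix version of the elementary basis scheme
of~\cite{optimal}.

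\begin{lemma}\label{lem:clique}
For all large $m$ there are positive integers
$\ell_1,\dots,\ell_h=O(m^{1/h})$, with product at most $m$, such that the
following holds. On any set of $n\le m+1$ nodes there are $h$ stages of these
degrees, and a route for each ordered pair, such that each link of stage $i$
lies on at most $m/\ell_i$ routes.
\end{lemma}

\begin{proof}
Start with $b_1=\dots=b_h=\lceil(m+1)^{1/h}\rceil$, and decrease entries by one
for as long as the product can be kept at least $m+1$. At the end,
$(b_i-1)\prod_{j\ne i}b_j\le m$ for all $i$, and $b_i\ge2$ because $m$ is large.
Put $\ell_i=b_i-1$. Identify the nodes with $\Z_n$, and let stage $i$ consist of
the shifts by $c\,b_1\cdots b_{i-1}$ for $1\le c<b_i$. To route from $u$ to $v$,
write $(v-u)\bmod n$ in mixed radix $(b_1,\dots,b_h)$ and take one link for each
nonzero digit. A stage-$i$ link of a route and the other $h-1$ digits determine
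$u$ and $v$. So the link lies on at most $\prod_{j\ne i}b_j\le m/\ell_i$ routes.
\end{proof}

\subsection{Latency-Throughput Tradeoff}

The proof of the following tail bound is deferred to Section~\ref{sec:tail}.

\begin{lemma}\label{lem:tail}
Suppose that either
\begin{enumerate}
\item[(a)] $Y=\sum_jY_j$, where the $Y_j\in[0,1]$ are adapted to a filtration
$(\mathcal F_j)$, and $\E[Y_j\mid\mathcal F_{j-1}]\le\mu_j$ for constants with
$\sum_j\mu_j\le\mu$; or
\item[(b)] $Y=\sum_ac(a,\sigma(a))$, where $\sigma$ is a uniformly random
permutation of $[N]$, and $c$ has entries in $[0,1]$ with sum at most $\mu N$.
\end{enumerate}
Then for all $x\ge0$ we have $\E(1+x)^Y\le e^{x\mu}$ and
$\Pr[Y\ge(1+x)\mu]\le e^{-\mu\varphi(x)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}.1]
We use the design corresponding to the smallest term in $L_0$. In each case the
period will be $O(N)$.

\medskip\noindent\textbf{Latency $O(N^{1/h})$.}
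Use two copies of the stages of Lemma~\ref{lem:clique} with $m=n=N$, and route
through a uniformly random intermediate node. In each copy, each ordered pair
carries at most $1/N$ units of $\Db$. So $\Phi(e)\le1/\ell_i$, and
by~\eqref{eq:load} every load is at most $2hr\le1$. This is VLB, and it never
fails.

\medskip\noindent\textbf{Latency $O((N\Lambda)^{1/g})$.}
Let $k=g+1$. Since $rk<1$, we can fix $\gamma\in(0,1]$ with
$rk(1+\gamma)^2\le1$. Let $\ell=\lceil(CN\Lambda)^{1/g}\rceil$ for a large
constant $C$, and let $\lambda=\ell^g/N\ge C\Lambda$.

Let $G$ be the multigraph on $\Z_N$ with arcs $u\to\ell u+c$ for $0\le c<\ell$.
All its in-degrees and out-degrees are $\ell$, so by K\H{o}nig's theorem its
arcs split into $\ell$ permutations. Let $n_j(u,v)$ count the $j$-step walks
from $u$ to $v$. The row and column sums of $n_j$ are $\ell^j$. The walks from
$u$ end at $\ell^j$ consecutive residues, so
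\begin{equation}\label{eq:flat}
|n_j(u,v)-\ell^j/N|\le1 .
\end{equation}
Each of the $k$ stages is a copy of $G$, except that in stage 1 node $a$ uses
the arcs leaving $\tau(a)$, where $\tau$ is a uniformly random permutation. The
route from $a$ to $b$ follows a uniformly random $k$-step walk from $\tau(a)$ to
$b$. By~\eqref{eq:flat} there are at least $\ell^k/((1+\gamma)N)$ such walks.
By~\eqref{eq:load}, an arc $u\to v$ in stage $i$ has load at most
$rk(1+\gamma)Y/\lambda$, where
\[
Y=\sum_{a,b}\Db(a,b)\,n_{i-1}(\tau(a),u)\,n_{k-i}(v,b).
\]
So it is not overloaded if $Y\le(1+\gamma)\lambda$.

If $\ell^{k-i}\ge N/\gamma$, then $n_{k-i}\le(1+\gamma)\ell^{k-i}/N$. Summing
over $b$ and then over $a$ gives $Y\le(1+\gamma)\lambda$ with certainty. The
case $\ell^{i-1}\ge N/\gamma$ is symmetric. Otherwise both walk counts are at
most $2/\gamma$. Then $Y=\sum_ac(a,\tau(a))$, where the numbers
\[
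c(a,a')=n_{i-1}(a',u)\sum_b\Db(a,b)\,n_{k-i}(v,b)
\]
are at most $4/\gamma^2$ and sum to at most $\ell^{k-1}=\lambda N$. By
Lemma~\ref{lem:tail}(b), for large $C$,
\[
\Pr[Y>(1+\gamma)\lambda]\le e^{-\lambda\gamma^2\varphi(\gamma)/4}
\le e^{-3\Lambda}\le\delta/N^3 .
\]
A union bound over the $N$ edges of a timestep gives reliability.

\medskip\noindent\textbf{Latency $O((N^3\Lambda)^{1/(4h)})$ when $1/r=2h+1$.}
Assume that this term equals $L_0$. Put
$K=\lfloor\frac13(N/\Lambda)^{1/4}\rfloor$. If $K<2$, then $N^{1/h}=O(L_0)$ and
we use VLB. Otherwise put $m=\lfloor N/K\rfloor$, so that
\[
m=O(L_0^h),\qquad m/K^3\ge N/(2K^4)\ge40\Lambda .
\]
Label $mK$ of the nodes by pairs $(j,z)\in[m]\times\Z_K$. Draw independent
uniform $\xi_1,\dots,\xi_m\in\Z_K$, and define clusters
\[
U_y=\{(j,y+\xi_j):j\in[m]\},\qquad V_z=\{(j,z):j\in[m]\}\qquad(y,z\in\Z_K).
\]
Fewer than $K$ nodes remain. Add them to distinct clusters $U_y$, and also to
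distinct clusters $V_z$.

There are $k=2h+1$ stages, so $rk=1$. The first $h$ apply
Lemma~\ref{lem:clique} inside all the $U_y$ in parallel. The last $h$ apply it
inside all the $V_z$. The middle stage consists of the $K-1$ maps
$(j,z)\mapsto(j,z+c)$ with $c\ne0$, which fix the remaining nodes. To route from
$a\in U_y$ to $b\in V_z$, choose $j\in[m]$ uniformly and travel
\[
a\ \longrightarrow\ (j,y+\xi_j)\ \longrightarrow\ (j,z)\ \longrightarrow\ b,
\]
skipping the middle stage if the two intermediate nodes coincide.

Inside a cluster each ordered pair carries at most $1/m$ units of $\Db$. So the
outer stages always have load at most $1$. A middle link from $U_y$ to $V_z$ has
load
\[
\frac{K-1}m\sum_{a\in U_y,\,b\in V_z}\Db(a,b)\le\frac{K-1}m(1+Y),\qquad
Y=\sum_{j=1}^m\sum_{b\in V_z}\Db\big((j,y+\xi_j),b\big).
\]
Here $Y$ is a sum of $m$ independent variables in $[0,1]$, and
$\E Y\le\mu:=(m+1)/K$. Also
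\[
\frac m{K-1}-1-\mu\ \ge\ \frac m{K^2}-2\ \ge\ \frac\mu{2K}.
\]
Since $\varphi(x)\ge x^2/3$ on $[0,1]$, Lemma~\ref{lem:tail}(a) bounds the
probability of overload for the pair $(y,z)$ by
$e^{-m/(12K^3)}\le\delta/N^3$. There are $K^2\le N$ pairs, so the distribution
is reliable.

The latency is $O(L_0+K)$. Since $g=2h-1$, we have
$L_0^{2h-1}\le N\Lambda=L_0^{4h}/N^2$, that is, $N\le L_0^{h+1/2}$. Hence
$K\le N/L_0^h\le L_0^{1/2}$, and the latency is $O(L_0)$.
\end{proof}

\subsection{A Poisson Tail Bound}\label{sec:tail}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
The tail bound follows from the moment bound by Markov's inequality. For the
moment bound we use $(1+x)^y\le1+xy$ for $y\in[0,1]$. Case (a) follows by
successive conditioning. In case (b), let $\rho_a$ be the row sums of $c$.
Expanding $\prod_a(1+x\,c(a,\sigma(a)))$ and applying Maclaurin's inequality
gives
\[
\E(1+x)^Y\le\sum_{m=0}^Nx^m\frac{(N-m)!}{N!}\sum_{|I|=m}\prod_{a\in I}\rho_a
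\le\sum_{m=0}^Nx^m\frac{(N-m)!}{N!}\binom Nm\mu^m\le e^{x\mu}.\qedhere
\]
\end{proof}

\section{Upper Bound: The Leading Constant}\label{sec:sharp}

This section proves the upper bound in Theorem~\ref{thm:sharp}. Here $g\ge2$.
Put $x_*=s/(g-1)$, and fix $\epsilon>0$ and an integer $M\ge g$. Implied
constants may depend on both. Let $\ell$ be the least positive integer with
\[
\lambda:=(g-1)\binom Mg\frac{\ell^g}N\ \ge\
\frac{(1+\epsilon)\Lambda}{\varphi(x_*)} .
\]
Thus $\ell=N^{1/g+o(1)}$. We construct a reliable distribution with latency at
most $(M+2)\ell$. Since
\[
\frac{(M+2)\ell}{L_1}\longrightarrow
\left(\frac{(1+\epsilon)(M+2)^g}{g!\binom Mg}\right)^{1/g},
\]
letting $\epsilon\to0$ and $M\to\infty$ sufficiently slowly gives the result.

\subsection{Connection Schedule}

Divide time into \emph{blocks} of $\ell$ timesteps. The period is $3M$ blocks. A
uniformly random bijection $\tau:\Z_N\to[N]$ places node $\tau(a)$ at
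\emph{position} $a$. At time $t$, position $a$ is connected to position $a+y_t$.
The shifts $y_t$ are fixed in advance, using the next lemma.

For a set $I$ of blocks of one period, an \emph{$I$-tuple} consists of one
timestep from each block in $I$. Its \emph{sum} is the sum of the corresponding
shifts. Let $n_I(d)$ count the $I$-tuples with sum $d$. A tuple of between $1$
and $g-1$ timesteps is \emph{isolated} if no other such tuple, for any set of
blocks, has the same sum.

\begin{lemma}\label{lem:shifts}
The shifts can be chosen so that, uniformly in $I$ and $d$:
\begin{enumerate}
\item[(i)] $n_I(d)=O(1)$ if $|I|<g$;
\item[(ii)] $n_I(d)=(1+o(1))\ell^{|I|}/N$ if $|I|\ge g$;
\item[(iii)] all but $o(\ell^{|I|})$ of the $I$-tuples are isolated if
$1\le|I|<g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the shifts of one period independently and uniformly. Let $I'$ be $I$
with one block removed. Given the shifts in $I'$, the count
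$n_I(d)=\sum_tn_{I'}(d-y_t)$ is a sum of $\ell$ independent nonnegative integer
variables, with total mean $\ell^{|I|}/N$.

If $|I|<g$, this mean is at most $N^{-1/g+o(1)}$. So the probability that at
least $2g$ terms are nonzero is at most $N^{-2+o(1)}$. By induction and a union
bound, with probability $1-o(1)$ we have $n_I(d)\le(2g)^{|I|}$ for all such $I$
and $d$.

If $|I|=g$ and (i) holds for $I'$, the terms are bounded and the mean is
$\Theta(\Lambda)=\omega(\ln N)$. The two-sided Chernoff bound and a union bound
give (ii). For $|I|>g$, sum over the timesteps in the additional blocks.

Finally, two distinct tuples have equal sums with probability $1/N$, and there
are only $O(\ell^{g-1})=o(N)$ tuples of fewer than $g$ timesteps. Markov's
inequality gives (iii) with probability $1-o(1)$.
\end{proof}

\subsection{Routing Scheme}

A \emph{pattern starting at block $i$} consists of block $i$ and any $g$ of the
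blocks $i+1,\dots,i+M$. Consider flow from position $a$ to position $b\ne a$
that originates in block $i-1$. We divide it equally among all tuples with sum
$b-a$, over all patterns starting at $i$. It hops at the timesteps of its tuple.
The latency is at most $(M+2)\ell$. Flow from a node to itself simply waits, so
we may assume that demand matrices have zero diagonal.

In this section we identify a path $P$ with its source position $a_P$ and its
tuple. Let $b_P$ be its destination, and let $D_P$ be the average demand matrix
over the block preceding its pattern. By Lemma~\ref{lem:shifts}(ii), each flow
is divided among $(1+o(1))\binom Mg\ell^{g+1}/N$ paths. So $P$ carries at most
\begin{equation}\label{eq:weight}
r\,w\,D_P(\tau(a_P),\tau(b_P)),\qquad\text{where}\quad
w=(1+o(1))\frac N{\binom Mg\ell^g}=(1+o(1))\frac{g-1}\lambda .
\end{equation}

\subsection{Latency-Throughput Tradeoff}

Fix an edge $e$ between two positions, at time $t$. For each
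$q\in\{1,\dots,g+1\}$, exactly $\binom Mg$ patterns have the block of $t$ as
their $q$-th block.

\textbf{First and last hops.} For a fixed pattern with $q=1$, the paths through
$e$ share their source and their matrix $D_P$. Each destination occurs
$(1+o(1))\ell^g/N$ times. By~\eqref{eq:weight} and the bound on row sums, first
hops contribute at most $(1+o(1))r$ in total to the load of $e$. Column sums
give the same bound for last hops.

\textbf{Inner hops.} Exactly $\lambda N$ paths use $e$ with $2\le q\le g$. Each
has a \emph{prefix} tuple before $t$ and a \emph{suffix} tuple after $t$, both
of between $1$ and $g-1$ timesteps. The blocks involved are within $M$ of the
block of $t$, so they are distinct modulo the period. Let $A$ and $B$ be the
sets of sources and destinations of these paths. Then
$|A\cup B|=O(\ell^{g-1})=o(N)$.

Call such a path \emph{clean} if its prefix and suffix are isolated and its
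source is not in $B$. If a prefix with block set $I$ has its source in $B$, then
its union with some suffix has sum $-y_t$. By Lemma~\ref{lem:shifts}(i) and
(ii), the number of these prefixes is at most
\[
\sum_{I'}n_{I\cup I'}(-y_t)=O(1+\ell^{|I|+g-1}/N)=o(\ell^{|I|}),
\]
where $I'$ ranges over the block sets of suffixes. Together with (iii), this
shows that only $o(\lambda N)$ paths are not clean.

Let $Y$ and $Y'$ be the sums of $D_P(\tau(a_P),\tau(b_P))$ over the clean paths
and the other paths, respectively. Terms with $a_P=b_P$ vanish. Reveal $\tau$
one position at a time, first on $B$ and then on $A\setminus B$, and charge each
term to the endpoint revealed later. Just before that step, the term has
conditional mean at most $1/(N-|A\cup B|)=(1+o(1))/N$.

A clean path is charged to its source. Clean paths with the same source have the
same prefix, and hence the same $D_P$. They have distinct isolated suffixes, and
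hence distinct destinations. So each step adds at most $1$ to $Y$. Fix
$0<x<x_*$ with $(1+\epsilon)\varphi(x)>\varphi(x_*)$. By
Lemma~\ref{lem:tail}(a), we have $Y\le(1+x+o(1))\lambda$ except with probability
\[
e^{-\lambda\varphi(x)}\le e^{-(1+\Omega(1))\Lambda}.
\]

For a fixed pattern, $D_P$ is fixed, and by (i) each pair of endpoints is joined
by $O(1)$ paths through $e$. So each step adds $O(1)$ to $Y'$, and the
conditional means total $o(\lambda)$. Lemma~\ref{lem:tail}(a), after rescaling,
gives $Y'\le(x_*-x)\lambda/2$ except with probability $e^{-\omega(\lambda)}$.

Since $\Lambda=\omega(\ln N)$, the two exceptional probabilities sum to at most
$\delta/N^3$. Outside these events, the load of $e$ is at most
\[
r\Big(2+(g-1)\Big(1+\frac{x+x_*}2\Big)+o(1)\Big)<r(g+1+s)=1 .
\]
A union bound over the $N$ edges at time $t$ proves reliability. \qed

\section{Lower Bound}

This section proves part 3 of both theorems. Fix a design, of any period $T$,
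that serves at least a $1-\delta$ fraction of permutations. Let $L$ be an
integer upper bound on its latency. We may assume $L\le N$.

Call the first $g+3$ hops of a path its \emph{counted} hops. For an edge $e$ and
a uniformly random permutation $\sigma$, put
\[
w_e(a,b)=\sum_{t\in\Z}\Pr_{P\sim R(a,b,t)}[e\text{ is a counted hop of }P],
\qquad X_e=\sum_aw_e(a,\sigma(a)).
\]
Always $X_e\le NL\le N^2$. If $\sigma$ is served, then $X_e\le1/r$ for all $e$.

We also use a \emph{random path} $P\sim R(a,b,t)$, where $a,b\in[N]$ and
$t\in[T]$ are uniform and independent. Let $H$ be its number of counted hops,
and define the \emph{slack}
\[
\Delta=1/r-\E H .
\]
Write $\avg_e$ for the average over the $NT$ edges of one period. For any
numbers $\chi_e(a,b)$ that are periodic in $e$, periodicity of the design gives
\begin{equation}\label{eq:avg}
\avg_e\frac1N\sum_{a,b}\chi_e(a,b)\,w_e(a,b)
=\E\sum_{e\text{ counted in }P}\chi_e(a,b).
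\end{equation}

We first show that the average excess load is polynomially small, even when
$\delta=\frac12$.

\begin{lemma}\label{lem:excess}
Let $F(\sigma)=\avg_e(X_e-1/r)_+$. Then $\E F=O(\min\{\delta,N^{-1/2}\})$.
\end{lemma}

\begin{proof}
By~\eqref{eq:avg}, $\avg_ew_e(a,b)\le(g+3)/N$ for each pair $(a,b)$. So
$F\le g+3$. Since $F=0$ whenever $\sigma$ is served, $\E F=O(\delta)$.

A transposition of $\sigma$ changes $F$ by at most $4(g+3)/N$. The martingale
that reveals $\sigma(1),\dots,\sigma(N)$ in turn therefore has increments
$O(1/N)$, and $\operatorname{Var}F=O(1/N)$. Since $\Pr[F=0]\ge\frac12$, we have
$(\E F)^2\le2\operatorname{Var}F$.
\end{proof}

Next we tilt the uniform distribution toward a set of pairs.

\begin{lemma}\label{lem:tilt}
Let $S\subseteq[N]^2$ have at most $\mu N$ elements, and at most $d$ in each row
and column. For $x>0$ and $p>1$, put
\[
\kappa=x(2+x)d/N,\qquad\Psi=(1+x)^p-1-px+px\kappa .
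\]
Let $Z=|\{a:(a,\sigma(a))\in S\}|$ and $f=(1+x)^Z/\E(1+x)^Z$. Then for all
$a,b$,
\[
\E\big[f\,\one[\sigma(a)=b]\big]\ge\frac{1+x\one_S(a,b)}{(1+\kappa)N},
\qquad\text{and}\qquad\E f^p\le e^{\mu\Psi}.
\]
\end{lemma}

\begin{proof}
Fix $a,b$. Every permutation $\sigma'$ arises exactly once by taking a $\sigma$
with $\sigma(a)=b$ and an $a'\in[N]$, and exchanging the values at $a$ and $a'$.
We have
\[
Z(\sigma')\le Z(\sigma)-\one_S(a,b)+\one_S(a,\sigma(a'))+\one_S(a',b).
\]
Each of the last two indicators is nonzero for at most $d$ values of $a'$. Hence
\[
\sum_{a'}f(\sigma')\le f(\sigma)\,\frac{N+dx+dx(1+x)}{1+x\one_S(a,b)}
=f(\sigma)\,\frac{(1+\kappa)N}{1+x\one_S(a,b)} .
\]
Summing over $\sigma$ with $\sigma(a)=b$ proves the first claim.

Apply the first claim with $u\in(0,x]$ in place of $x$, and sum over
$(a,b)\in S$. This gives
\[
\frac{\mathrm d}{\mathrm du}\ln\E(1+u)^Z
=\frac{\E[Z(1+u)^Z]}{(1+u)\,\E(1+u)^Z}\ge\frac{|S|}{(1+\kappa)N}
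\ge(1-\kappa)\frac{|S|}N .
\]
So $\ln\E(1+x)^Z\ge x(1-\kappa)|S|/N$. By Lemma~\ref{lem:tail}(b),
$\ln\E(1+x)^{pZ}\le((1+x)^p-1)|S|/N$. Together these give
$\ln\E f^p\le\Psi|S|/N\le\mu\Psi$, as $\Psi\ge0$.
\end{proof}

Using a different tilt for each edge gives a lower bound on the slack.

\begin{lemma}\label{lem:key}
Let $(S_e)$ be a periodic family of sets, each satisfying the hypotheses of
Lemma~\ref{lem:tilt}. Let $J$ be the number of counted hops $e$ of the random
path with $(a,b)\in S_e$. Then for every $W>0$,
\[
x\,\E J\le\Delta+\frac\kappa r
+(1+\kappa)\big(W\,\E F+N^2W^{1-p}e^{\mu\Psi}\big).
\]
\end{lemma}

\begin{proof}
Let $f_e$ be the density associated with $S_e$. Considering the cases $f_e\le W$
and $f_e>W$ shows that
\[
f_eX_e\le f_e/r+W(X_e-1/r)_++N^2W^{1-p}f_e^p .
\]
Take expectations and average over $e$. By Lemma~\ref{lem:tilt}
and~\eqref{eq:avg}, the left side becomes at least $(\E H+x\E J)/(1+\kappa)$.
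The right side becomes at most $1/r+W\E F+N^2W^{1-p}e^{\mu\Psi}$.
\end{proof}

\begin{corollary}\label{cor:slack}
For every constant $x_0$ there is $c_0>0$ such that the following holds. If
$1\le k\le g+2$ is an integer, $0<x\le x_0$, and $x^2L^{k-1}\le c_0N\Lambda$,
then
\[
x\Pr[H\le k]\le\Delta+O\big(xL^{\lfloor k/2\rfloor}/N+N^{-2/5}\big).
\]
The constants depend only on $r$ and $x_0$.
\end{corollary}

\begin{proof}
Let $j=\lfloor k/2\rfloor$ and $i=k-1-j\le j$. Among paths through $e$ of
latency at most $L$, let $A_e$ be the set of sources of those with at most $i$
hops before $e$. Let $B_e$ be the set of destinations of those with at most $j$
hops after $e$. The hop times determine the endpoints, so $|A_e|\le L^i$ and
$|B_e|\le L^j$.

Take $S_e=A_e\times B_e$, $\mu=L^{k-1}/N$ and $d=\min\{N,L^j\}$. If
$1\le H\le k$, then hop number $\min\{H,i+1\}$ contributes to $J$. Also $H=0$
forces $a=b$. So $\E J\ge\Pr[H\le k]-1/N$.

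Apply Lemma~\ref{lem:key} with $p=61$ and $W=(N/\delta)^{1/15}$. We have
$\kappa=O(xd/N)=O(x)$ and $\Psi=O(x^2)$, so $\mu\Psi\le\Lambda$ if $c_0$ is
small. Then $N^2W^{1-p}e^{\mu\Psi}\le N^2e^{-3\Lambda}\le1/N$. By
Lemma~\ref{lem:excess}, $\E F=O(\delta^{1/15}N^{-7/15})$, and hence
$W\E F=O(N^{-2/5})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.3]
The case $r=\frac12$ follows from the case $r=\frac25$, since $L_0=N$ in both.
So let $g\ge1$. Suppose that $L\le cL_0$ for a small constant $c>0$. Then
\begin{equation}\label{eq:small}
L^g\le cN\Lambda,\qquad L^h\le cN .
\end{equation}
We use Corollary~\ref{cor:slack} with $x_0=2(g+2)$. The implied constants below
do not depend on $c$.

\medskip\noindent\textbf{Case 1: $1/r$ is not an integer.}
Take $k=g+1$ and $x=g+2$, so that $\lfloor k/2\rfloor=h$. Since
$H+x\one[H\le k]\ge g+2$, the corollary gives
\[
1-s=g+2-1/r\le x\Pr[H\le k]-\Delta\le O(c+N^{-2/5}).
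\]
As $s<1$, this is false for small $c$ and large $N$.

\medskip\noindent\textbf{Case 2: $1/r=k=g+2$ is an integer.}
Put $h'=\lfloor(k-1)/2\rfloor$, so that $1\le h'\le h$. Put
$\alpha=\min\{1,(c_0N\Lambda/L^{k-1})^{1/2}\}$. Two applications of the
corollary give
\begin{align*}
2k\Pr[H\le k-1]&\le\Delta+O(L^{h'}/N+N^{-2/5}),\\
\alpha\Pr[H\le k]&\le\Delta+O(\alpha L^h/N+N^{-2/5}).
\end{align*}
Add them, and use the pointwise inequality
\[
2H+2k\one[H\le k-1]+\alpha\one[H\le k]\ge2k+\alpha .
\]
By~\eqref{eq:small} the term $O(\alpha L^h/N)$ is at most $\alpha/2$, so we
obtain
\begin{equation}\label{eq:alpha}
\alpha=O(L^{h'}/N+N^{-2/5}).
\end{equation}
In particular $\alpha<1$, and so $\alpha^2=c_0N\Lambda/L^{k-1}\ge c_0/L$. If
$L^{h'}<N^{3/5}$, then $\alpha=\Omega(N^{-3/10})$, which
contradicts~\eqref{eq:alpha}. Hence $\alpha=O(L^{h'}/N)$, that is,
\[
L^{k-1+2h'}=\Omega(N^3\Lambda).
\]
If $k=2h+1$, the left side is $L^{4h}\le cN^3\Lambda$, by the third term of
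$L_0$. If $k=2h$, it is $L^gL^{2h-1}\le cN^3\Lambda$, by~\eqref{eq:small}. Both
are contradictions for small $c$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
Fix $\epsilon\in(0,1)$, and suppose that the latency is at most
$L=\lfloor(1-\epsilon)L_1\rfloor=N^{1/g+o(1)}$. Put $x_*=s/(g-1)$ and
\[
\eta=N^{-2/(3g)},\qquad u=\Pr[H\le g],\qquad v=\Pr[H=g+1],\qquad z=\Pr[H=g+3].
\]
Let $S_e$ be the set of pairs joined by a path that has latency at most $L$, has
exactly $g+1$ hops, and uses $e$ as neither its first nor its last hop. Such a
pair is determined by the index of $e$ among the hops and the times of the last
$g$ hops relative to the first. So we may take
\[
\mu=\frac{(g-1)L^g}{g!\,N},\qquad d=L^{g-1}.
\]
Then $\E J\ge(g-1)v$ and $\mu\varphi(x_*)\le(1-\epsilon)^2\Lambda$.

For constant $x$ we have $\kappa=N^{-1/g+o(1)}=o(\eta)$. Also
$((1+x)^p-1-px)/(p-1)\to\varphi(x)$ as $p\downarrow1$. So there are constants
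$x>x_*$ and $p>1$ with $\mu\Psi\le(1-\epsilon)(p-1)\Lambda$ for large $N$. Apply
Lemma~\ref{lem:key} with $W=1/(N\delta)=e^\Lambda/N^2$. Here $W\E F=O(1/N)$, and
\[
N^2W^{1-p}e^{\mu\Psi}\le N^{2p}e^{-\epsilon(p-1)\Lambda}=N^{-\omega(1)} .
\]
Writing $s'=(g-1)x>s$, we conclude that
\begin{equation}\label{eq:v}
s'v\le\Delta+\eta .
\end{equation}
Choose a constant $\beta$ so large that $\theta:=s/s'+(g+2)/\beta<1$. Since
$L^{g-1}=o(N)$, Corollary~\ref{cor:slack} applies with $k=g$ and gives
\begin{equation}\label{eq:u}
\beta u\le\Delta+\eta .
\end{equation}
On the other hand, $\E H\ge g+2-(g+2)u-v+z$. Hence
\begin{equation}\label{eq:delta}
\Delta\le s-1+v+(g+2)u-z\le sv+(g+2)u\le\theta(\Delta+\eta).
\end{equation}
It follows from \eqref{eq:v}--\eqref{eq:delta} that $|\Delta|$, $u$ and $v$ are
all $O(\eta)$. The first inequality in~\eqref{eq:delta} then gives
$1-s+z=O(\eta)$. If $s<1$, this is a contradiction.

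If $s=1$, then $z=O(\eta)$, and $g\ge3$ because $r\ne\frac14$. Apply
Corollary~\ref{cor:slack} with $k=g+2$ and with $x$ equal to
\[
\alpha=(c_0N\Lambda/L^{g+1})^{1/2}=N^{-1/(2g)+o(1)} .
\]
Since $\lfloor(g+2)/2\rfloor\le g-1$, we get $\alpha(1-z)\le O(\eta)+o(\alpha)$.
This contradicts $\eta=o(\alpha)$.
\end{proof}

\section{Conclusion and Open Questions}

We have determined the order of the optimal latency of an ORN for every fixed
throughput and every failure probability up to $\frac12$. Two finer questions
are not settled here.

\textbf{The remaining leading constants.} Theorem~\ref{thm:sharp} does not cover
$r=\frac14$ or $r\ge\frac13$. Nor does it cover polynomially large $\Lambda$, or
$\Lambda=O(\log N)$, where correlations between edges may affect the constant.

\textbf{Throughput depending on $N$.} Our constants depend on $r$. It would be
interesting to describe the transition as $1/r$ approaches an integer, and to
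allow $r$ to tend to zero with $N$.

\end{document}
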